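\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newtheorem{openproblem}{Open Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbI}{\mathbb I}
\newcommand{\bbJ}{\mathbb J}
\newcommand{\Hinf}{\mathbb H^\infty_\kappa}
\newcommand{\Iinf}{\mathbb I^\infty_\kappa}
\newcommand{\mA}{\mathcal A}
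\newcommand{\mB}{\mathcal B}
\newcommand{\mD}{\mathcal D}
\newcommand{\mF}{\mathcal F}
\newcommand{\mH}{\mathcal H}
\newcommand{\mL}{\mathcal L}
\newcommand{\mN}{\mathcal N}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\mT}{\mathcal T}
\newcommand{\mX}{\mathcal X}
\newcommand{\sfA}{\mathsf A}
\newcommand{\sfB}{\mathsf B}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfG}{\mathsf G}
\newcommand{\sfJ}{\mathsf J}
\newcommand{\sfM}{\mathsf M}
\newcommand{\sfN}{\mathsf N}
\newcommand{\kap}{\kappa}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}

\title[An H-theorem for the local-field equation]{An H-theorem for the non-Markovian local-field equation on regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The local-field equation describes the root neighborhood of a system of interacting diffusions on the $\kappa$-regular tree. Hu and Ramanan proved an H-theorem for a Markovian approximation of this equation. We prove an H-theorem for the original dynamics, for every $\kappa\ge2$. The Lyapunov function is obtained from their sparse free energy by replacing each leaf with the whole branch behind it. Its decrease over any time interval equals an integrated Fisher information plus a sum of nonnegative jumps. Each jump is at most $\kappa/2-1$ times the simultaneous drop in mutual information between the two halves of the tree, so there are none when $\kappa=2$. For every $\kappa\ge3$ we show that jumps occur, even for smooth potentials and i.i.d.\ initial conditions, and that the constant $\kappa/2-1$ is optimal. We also show that, for every $\kappa\geq 2$, the sparse free energy itself can increase along the local-field equation. This answers a question of Hu and Ramanan and disproves their conjecture for $\kappa=2$. In a Gaussian example, no continuous functional of the root neighborhood marginal with a strict minimum at equilibrium is a Lyapunov function.
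\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}
Let $\bbT$ be the $\kap$-regular tree, $\kap\ge2$, with root $0$ and with the neighbors of the root labeled $1,\dots,\kap$. Given potentials $U,W:\R^d\to\R$ and independent Brownian motions $(B_v)_{v\in\bbT}$, consider the particle system
\begin{equation}\label{eq:system}
dX_v(t)=-b_v(X(t))\,dt+\sqrt2\,dB_v(t),\qquad
b_v(x):=\nabla U(x_v)+\sum_{u\sim v}\nabla W(x_v-x_u),\qquad v\in\bbT .
\end{equation}
It is the local limit of the corresponding dynamics on large random regular graphs. Lacker, Ramanan and Wu \cite{LRW} showed that, for i.i.d.\ initial conditions, $(X_0,\dots,X_\kap)$ solves a closed equation called the \emph{local-field equation} (LFE). In it the root keeps its drift, and the leaf $v$ has drift $-\Gamma(t,X_v[0,t],X_0[0,t])$, where
\[
\Gamma(t,\omega,\omega')=\E\big[b_0(X(t))\,\big|\,X_0[0,t]=\omega,\ X_1[0,t]=\omega'\big].
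\]

Conditioning on current positions instead of histories gives the \emph{Markov local-field equation} (MLFE). For a law $\nu$ on $(\R^d)^{1+\kap}$ with $(0,1)$-marginal $\bar\nu$, Hu and Ramanan \cite{HR1} introduced the \emph{sparse free energy} and the \emph{modified Fisher information},
\begin{align}
\bbH_\kap(\nu)&=\int\Big(\log\nu-\frac\kap2\log\bar\nu+g\Big)d\nu,\qquad
g(x):=U(x_0)+\frac12\sum_{v=1}^\kap W(x_0-x_v),\label{eq:sfe}\\
\bbI_\kap(\nu)&=\int\Big(|b_0+\nabla_0\log\nu|^2+\kap\Big|\nabla_1\log\frac{\nu}{\bar\nu}\Big|^2\Big)d\nu .\notag
\end{align}
Their main result \cite[Theorem 4.1]{HR1} states that the time marginals $\nu_t$ of a linear growth solution of the MLFE satisfy
\begin{equation}\label{eq:HR}
\bbH_\kap(\nu_t)-\bbH_\kap(\nu_s)=-\int_s^t\bbI_\kap(\nu_u)\,du\qquad\text{for a.e. }s<t .
\end{equation}

The MLFE does not in general have the time marginals of \eqref{eq:system}, so \eqref{eq:HR} does not apply to the particle system. Open Problem 3 of \cite{HR1} asks whether $\bbH_\kap$ is also a Lyapunov function for the LFE, and Conjecture 2 of \cite{HR2} asserts that it is when $\kap=2$. In this paper we determine what becomes of \eqref{eq:HR} when the Markovian approximation is removed.

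\subsection{Main Contributions}

\subsubsection{An H-theorem for the local-field equation}
Let $P_t$ be the law of $X(t)$, and let $\bbJ(P_t)$ be the mutual information between the two halves into which an edge divides $\bbT$. In \eqref{eq:Hinf} and \eqref{eq:Iinf} we define a free energy $\Hinf$ and a Fisher information $\Iinf$ for automorphism invariant laws with $\bbJ<\infty$. On sufficiently regular second-order Markov random fields they reduce to $\bbH_\kap$ and $\bbI_\kap$. Theorem \ref{thm:H} states that, for all $0\le s<t$,
\begin{equation}\label{eq:intro}
\Hinf(P_t)-\Hinf(P_s)=-\int_s^t\Iinf(P_u)\,du-\sum_{s<u\le t}\Delta_u,
\qquad 0\le\Delta_u\le\Big(\frac\kap2-1\Big)\big(\bbJ(P_{u-})-\bbJ(P_u)\big).
\end{equation}
We use the linear growth assumption of \cite{HR1} and weak well-posedness of \eqref{eq:system}. Proposition \ref{prop:wp} verifies the latter for all the potentials for which \cite{HR1,HR2} prove well-posedness of the MLFE. No convexity, coercivity or smallness is required.

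\smallskip\noindent\emph{Discussion of related prior work.}
Monotonicity of the free energy density for lattice spin systems goes back to Holley \cite{Ho}. Herry and Lebl\'e \cite{HL} identify lattice diffusions as the gradient flow of this functional. On a lattice the boundary of a large box is negligible, which fails on $\bbT$ when $\kap\ge3$. For Glauber dynamics with finitely many spin values on nonamenable graphs, Shriver \cite{Sh} proved that a free energy defined through a sequence of finite graphs is nonincreasing. His result is an inequality, and does not identify the amount dissipated.

The entropy in $\Hinf$ is a continuous-spin form of Bowen's $f$-invariant \cite{Bo1}, or of the annealed entropy of \cite{BC,BBS}. Our proof computes it on path space in both directions of time, using the entropy approach to time reversal of F\"ollmer and Wakolbinger \cite{FW}. The two computations give the Fisher information and a remainder. The main step is to bound the remainder by a conditional mutual information across a single edge, and to show that it is carried by countably many times.

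\subsubsection{Jumps of the free energy}
One would like to remove the sum from \eqref{eq:intro}, as can be done for $\kap=2$. Theorem \ref{thm:jumps} shows that this is impossible for every $\kap\ge3$, and that $\kap/2-1$ cannot be lowered. In our example each particle computes a random function of the initial labels of its neighbors and then forgets its own label. The final configuration has much more entropy locally than the labels from which it was computed. The Fisher information does not account for the excess.

\smallskip\noindent\emph{Relation to prior work.}
The example is inspired by the entropy-increasing factor map of Ornstein and Weiss \cite{OW}, and by the gap between iterative and optimal decoding of sparse codes \cite{MMU}.

\begin{openproblem}
\emph{For $\kap\ge3$, find conditions on the potentials and the initial law that exclude jumps.}
\end{openproblem}

\subsubsection{The sparse free energy along the local-field equation}
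Let $\mu_t$ be the law of $(X_0(t),\dots,X_\kap(t))$. The H-theorem implies $\bbH_\kap(\mu_t)\le\bbH_\kap(\mu_0)$ along the LFE (Corollary \ref{cor:lyap}). However, Theorem \ref{thm:nonmono} shows that $t\mapsto\bbH_\kap(\mu_t)$ need not be monotone, for any $\kap\ge2$. Open Problem 3 of \cite{HR1} therefore has a negative answer, and Conjecture 2 of \cite{HR2} is false. Theorem \ref{thm:nofunctional} shows that modifying $\bbH_\kap$ does not help, as long as it remains a continuous functional of $\mu_t$ with a strict minimum at equilibrium.

\smallskip\noindent\emph{Relation to prior work.}
For $\kap=2$ the counterexample belongs to the Gaussian family studied in \cite{HR2}. It is proved there that the LFE and the MLFE have the same limit as $t\to\infty$, and that result is not affected.

\subsection{Structure of the Paper}
Section \ref{sec:not} fixes notation, Section \ref{sec:model} introduces the assumptions, and Section \ref{sec:results} states the results. Section \ref{sec:wp} treats well-posedness and local changes of the drift. The H-theorem is proved in Section \ref{sec:H}, the example with jumps is built in Section \ref{sec:jumps}, and the Gaussian counterexamples are in Section \ref{sec:gauss}. Appendix \ref{app} contains a lemma on the mutual information between two filtrations.

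\section{Notation}\label{sec:not}

\subsection{The tree}
We write $|v|$ for the distance from $v$ to the root and $S_r(v)$ for the ball of radius $r$ around $v$. Set $S_r=S_r(0)$ and $E_r=S_r(0)\cap S_r(1)$, so that $E_0=\emptyset$ and $E_1=\{0,1\}$. For $1\le v\le\kap$, the \emph{branch} $\mT_v$ is the component of $\bbT\setminus\{0\}$ containing $v$, and $\mT_v^r=\mT_v\cap S_r$. An automorphism that flips the edge $\{0,1\}$ exchanges $\mT_1$ and $\mT_1^c$.

For a configuration $x$ we write $x_A=(x_v)_{v\in A}$ and $x_{-0}=x_{\bbT\setminus\{0\}}$. The gradient in $x_v$ is $\nabla_v$. The class $\mD$ consists of the smooth functions of finitely many coordinates that are bounded together with all their derivatives. The restriction of a path $X$ to $[s,t]$ is $X[s,t]$. A random field, or its law, is \emph{invariant} if the law is preserved by all automorphisms of $\bbT$. Its \emph{root marginal} is its marginal on $S_1$.

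\subsection{Entropy and information}
We write $\mL(\cdot)$ for a law, $\mH(\cdot|\cdot)$ for relative entropy, $h$ for differential entropy, $H$ for Shannon entropy, and $I(\cdot\,;\cdot\,|\,\cdot)$ for conditional mutual information. The chain rule and the data processing inequality are used without comment. We also use the following consequence of the chain rule, in which the left side is computed under $\bbP$:
\begin{equation}\label{eq:proj}
I(Y_1;Y_2\,|\,Y_3)\le\mH(\bbP|\bbQ)\quad\text{if $Y_1,Y_2$ are conditionally independent given $Y_3$ under $\bbQ$.}
\end{equation}

Let $(Z,Y)$ be an invariant field with values in a Polish space. Define
\begin{equation}\label{eq:JCB}
\begin{gathered}
\sfJ(Z|Y):=I(Z_{\mT_1};Z_{\mT_1^c}\,|\,Y),\qquad
\sfC(Z|Y):=\sum_{v=1}^\kap I(Z_{\mT_v};Z_0,Z_{\mT_1},\dots,Z_{\mT_{v-1}}\,|\,Y),\\
\sfB(Z|Y):=\sfC(Z|Y)-\frac\kap2\,\sfJ(Z|Y).
\end{gathered}
\end{equation}
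The conditioning is on the entire field $Y$, and we omit $Y$ when it is constant. Thus $\sfC(Z)$ is the relative entropy of $\mL(Z)$ with respect to $\mL(Z_0)\otimes\mL(Z_{\mT_1})\otimes\dots\otimes\mL(Z_{\mT_\kap})$. Each term of $\sfC$ is at most $\sfJ$, so $\sfB$ is well defined and finite when $\sfJ$ is finite.

\section{The Particle System and its Well-posedness}\label{sec:model}

\subsection{Well-posedness}
Let $\mX$ be the Hilbert space of $x\in(\R^d)^\bbT$ with $\|x\|^2:=\sum_v\kap^{-|v|}|x_v|^2<\infty$. Since $\sum_v\kap^{-|v|}<\infty$, it carries every invariant law with finite second moments. A \emph{solution} of \eqref{eq:system} on $[0,T]$ is a weak solution with continuous coordinates such that $\sup_{t\le T}\|X(t)\|<\infty$ a.s.

\begin{assumption}\label{as:A}
$U,W\in C^1(\R^d)$, $W$ is even, and $|\nabla U(x)|+|\nabla W(x)|\le C(1+|x|)$.
\end{assumption}

\begin{assumption}\label{as:B}
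For each $x\in\mX$ and $T<\infty$, \eqref{eq:system} has a solution on $[0,T]$ started at $x$, and its law $\bbP_x$ is unique.
\end{assumption}

Assumption \ref{as:A} is the hypothesis on the potentials in \cite[Theorem 4.1]{HR1}. Weak well-posedness of the infinite system is also assumed in the derivation of the LFE in \cite{LRW}.

\begin{proposition}[Well-posedness]\label{prop:wp}
Suppose Assumption \ref{as:A} holds. If $\nabla W$ is bounded, or if $\nabla U$ and $\nabla W$ are Lipschitz, then Assumption \ref{as:B} holds.
\end{proposition}

We use the usual consequences of well-posedness (see \cite[Chapter 6]{SV}). The map $x\mapsto\bbP_x$ is measurable, and each initial law on $\mX$ determines a unique solution on $[0,\infty)$, which is a Markov process. If the initial law is invariant, so is the field of trajectories.

\subsection{The local-field flow}
As in \cite{HR1}, let $\mQ_{\kap,d}$ be the set of laws on $(\R^d)^{1+\kap}$ that have finite entropy and second moment, are exchangeable in the leaves, and have a symmetric $(0,1)$-marginal.

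\begin{definition}[Lift and local-field flow]\label{def:lift}
The \emph{lift} $P^\lambda$ of $\lambda\in\mQ_{\kap,d}$ is the law of the following field. Sample $X_{S_1}$ from $\lambda$. Then, for each $v\neq0$ with parent $u$, sample the children of $v$ from $\lambda(\,\cdot\,|\,x_0=X_v,x_1=X_u)$, conditionally independently of everything sampled before. The \emph{local-field flow} from $\lambda$ is the flow $(\mu_t)_{t\ge0}$ of root marginals of the solution of \eqref{eq:system} with initial law $P^\lambda$.
\end{definition}

The lift is the unique invariant law with root marginal $\lambda$ under which the two sides of each edge are conditionally independent given the values at its endpoints; see \cite{BBS}. If $\lambda$ is a product measure, then $P^\lambda$ is i.i.d., and $(\mu_t)$ is the flow of time marginals of the LFE of \cite{LRW}.

\section{Results on the Free Energy}\label{sec:results}

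\subsection{The free energy and the H-theorem}

\begin{definition}[Admissible laws]
An invariant law $P=\mL(X)$ on $(\R^d)^\bbT$ is \emph{admissible} if $\E|X_0|^2<\infty$, $h(X_0)>-\infty$ and $\bbJ(P):=\sfJ(X)<\infty$.
\end{definition}

For admissible $P$, and with $g$ as in \eqref{eq:sfe}, define
\begin{equation}\label{eq:Hinf}
\Hinf(P):=\E[g(X)]-h(X_0)+\sfC(X)-\frac\kap2\sfJ(X).
\end{equation}
The \emph{score} of $P$, if it exists, is the unique $\xi\in L^2(P;\R^d)$ such that $\E[\xi f]=-\E[\nabla_0f]$ for all $f\in\mD$. Set
\begin{equation}\label{eq:Iinf}
\Iinf(P):=\E|b_0+\xi|^2=\sup_{f\in\mD^d}\E\big[2b_0\cdot f-2\nabla_0\cdot f-|f|^2\big].
\end{equation}
By the Riesz theorem the supremum is infinite when there is no score, and we then set $\Iinf(P)=\infty$. We call $P$ a \emph{Gibbs measure} if the conditional law of $X_0$ given $X_{-0}$ has density proportional to $\exp(-U(x)-\sum_{v=1}^\kap W(x-X_v))$.

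\begin{proposition}[Relation to the sparse free energy]\label{prop:relation}
Suppose Assumption \ref{as:A} holds. Let $P$ be admissible with root marginal $\nu$, and let $\lambda\in\mQ_{\kap,d}$.
\begin{enumerate}
\item The sequence $\E[g(X)]-h(X_{S_r})+\frac\kap2h(X_{E_r})$, $r\ge1$, is nondecreasing with limit $\Hinf(P)$. In particular $\bbH_\kap(\nu)\le\Hinf(P)$.
\item $P^\lambda$ is admissible and $\Hinf(P^\lambda)=\bbH_\kap(\lambda)$.
\item If $\lambda$ and $\bar\lambda$ have positive $C^1$ densities and $\lambda$ has finite Fisher information, then $\Iinf(P^\lambda)=\bbI_\kap(\lambda)$.
\item $\Iinf(P)=0$ if and only if $P$ is a Gibbs measure.
\end{enumerate}
\end{proposition}

Our main result is the following. Left limits of the functions $t\mapsto\Hinf(P_t)$ and $t\mapsto\bbJ(P_t)$ are denoted by $\Hinf(P_{u-})$ and $\bbJ(P_{u-})$.

\begin{theorem}[H-theorem]\label{thm:H}
Let $\kap\ge2$ and $d\ge1$, and suppose Assumptions \ref{as:A} and \ref{as:B} hold. Let $X$ solve \eqref{eq:system} with an admissible initial law, and let $P_t=\mL(X(t))$. Then every $P_t$ is admissible, and the functions $t\mapsto\Hinf(P_t)$ and $t\mapsto\bbJ(P_t)$ are right-continuous with left limits. For all $0\le s<t<\infty$,
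\begin{equation}\label{eq:H}
\Hinf(P_t)-\Hinf(P_s)=-\int_s^t\Iinf(P_u)\,du-\sum_{s<u\le t}\Delta_u,
\end{equation}
where $\Delta_u:=\Hinf(P_{u-})-\Hinf(P_u)$ satisfies
\begin{equation}\label{eq:jumpbound}
0\le\Delta_u\le\Big(\frac\kap2-1\Big)\big(\bbJ(P_{u-})-\bbJ(P_u)\big).
\end{equation}
In particular, the sum in \eqref{eq:H} vanishes if $\kap=2$, or if $t\mapsto\bbJ(P_t)$ is continuous.
\end{theorem}

By Proposition \ref{prop:relation}, $\Hinf$ and $\bbH_\kap$ have the same infimum $\bbH_\kap^*$. Hence $\Hinf-\bbH_\kap^*$ is a nonnegative Lyapunov function whenever $\bbH^*_\kap$ is finite.

\begin{corollary}\label{cor:lyap}
In the setting of Theorem \ref{thm:H}, if $P_s$ is not a Gibbs measure, then $\Hinf(P_t)<\Hinf(P_s)$ for all $t>s$. Moreover, every local-field flow satisfies
\[
\bbH_\kap(\mu_t)\le\bbH_\kap(\mu_0)-\int_0^t\Iinf(P_u)\,du,\qquad t\ge0 .
\]
\end{corollary}

\subsection{Jumps occur for every $\kap\ge3$}

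\begin{theorem}[Sharpness of the H-theorem]\label{thm:jumps}
Let $\kap\ge3$, $d=3$ and $\eps\in(0,\frac12)$. There exist potentials $(U,W)$, an admissible i.i.d.\ initial law with compactly supported marginals, and a time $u>0$ such that
\[
\Delta_u>\Big(\frac\kap2-1-\eps\Big)\big(\bbJ(P_{u-})-\bbJ(P_u)\big)>0 .
\]
Here $W\in C_b^\infty(\R^3)$ is even, and $U$ is the sum of a positive definite quadratic form and a function in $C_b^\infty(\R^3)$.
\end{theorem}

\subsection{Functionals of the root marginal}
For $d=1$ and $m>0$, consider the quadratic potentials
\begin{equation}\label{eq:quad}
U(x)=\frac{\alpha+\kap}2x^2,\qquad W(x)=-\frac{x^2}2,\qquad\alpha:=2\sqrt{\kap-1}+m .
\end{equation}
Then $b(x)=(\alpha+\sfA)x$, where $\sfA$ is the adjacency operator of $\bbT$, and $\alpha+\sfA\ge m$ on $\ell^2(\bbT)$. Let $\pi$ be the root marginal of the stationary centered Gaussian field with covariance $(\alpha+\sfA)^{-1}$. For $\kap=2$ this is the model of \cite{HR2} with $\beta=2<\alpha$.

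\begin{theorem}[The sparse free energy can increase]\label{thm:nonmono}
Let $\kap\ge2$, and let $(U,W)$ be given by \eqref{eq:quad} with $m$ sufficiently small. There is an i.i.d.\ centered Gaussian initial law for which
\[
\bbH_\kap(\mu_s)<\bbH_\kap(\mu_t)\quad\text{on a set of pairs $s<t$ of positive Lebesgue measure.}
\]
The same holds with the same $U$ and a smooth even $W$ whose first two derivatives are bounded.
\end{theorem}

The second pair of potentials satisfies the hypotheses of the well-posedness theorem, the H-theorem and the convergence theorem of \cite{HR1}.

\begin{theorem}[No Lyapunov function of the root marginal]\label{thm:nofunctional}
Let $\kap\ge2$, and let $(U,W)$ be given by \eqref{eq:quad} with $m$ sufficiently small. Every local-field flow from a centered Gaussian $\lambda\in\mQ_{\kap,1}$ near $\pi$ converges to $\pi$. Nevertheless, no continuous function on the centered Gaussian laws in $\mQ_{\kap,1}$ both has a strict local minimum at $\pi$ and is nonincreasing along all these flows.
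\end{theorem}

\section{Well-posedness of the Particle System}\label{sec:wp}

\subsection{Proof of well-posedness}
Assumption \ref{as:A} gives $\|b(x)\|\le C(1+\|x\|)$. By Gronwall's inequality, every solution satisfies
\begin{equation}\label{eq:apriori}
\sup_{t\le T}\|X(t)\|\le C_T\Big(1+\|X(0)\|+\sup_{t\le T}\|B(t)\|\Big).
\end{equation}
Since $B$ is a Wiener process in $\mX$, the last supremum has Gaussian tails by Fernique's theorem.

\begin{proof}[Proof of Proposition \ref{prop:wp}]
For existence, solve the equations in $S_n$ with the other coordinates frozen. The bound \eqref{eq:apriori} holds uniformly in $n$, so the coordinate processes are tight. Each $b_v$ is a continuous function of finitely many coordinates, so any limit point is a solution. If $\nabla U$ and $\nabla W$ are Lipschitz, then $b$ is Lipschitz on $\mX$ and solutions are pathwise unique.

For bounded $\nabla W$ we use the entropy hierarchy of \cite{La,LYZ}. Let $\bbP,\bbP'$ be the laws of two solutions started at $x$. For a finite connected set $A\ni0$, let $H_A(t)$ be the relative entropy between the laws of $X_A[0,t]$ under $\bbP$ and $\bbP'$. Under $\bbP$, and in the filtration of $X_A$, the drift of $X_v$ is
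\[
-\nabla U(X_v)-\sum_{u\sim v}w_{vu},\qquad w_{vu}(t):=\E^{\bbP}\big[\nabla W(X_v(t)-X_u(t))\,\big|\,X_A[0,t]\big].
\]
Define $w'_{vu}$ in the same way from $\bbP'$. These terms are bounded. By Girsanov's theorem, both marginals are equivalent to the law of independent diffusions with drift $-\nabla U$, and
\[
H_A(t)=\frac14\int_0^t\sum_{v\in A}\E^\bbP\Big|\sum_{u\sim v,\,u\notin A}(w_{vu}-w'_{vu})\Big|^2ds\le C|A|t .
\]
Pinsker's inequality and the chain rule give $\E^\bbP|w_{vu}-w'_{vu}|^2\le2\|\nabla W\|_\infty^2(H_{A\cup\{u\}}-H_A)$. Let $h_n$ be the maximum of $H_A$ over $|A|=n$. Such a set has at most $\kap n$ outer neighbors, so $H_A'\le Cn(h_{n+1}-H_A)$ for a constant $C>0$. Hence
\[
h_n(t)\le\int_0^tCn\,e^{-Cn(t-s)}h_{n+1}(s)\,ds .
\]
The numbers $\ell_n=\int_0^Te^{-2Ct}h_n(t)\,dt$ therefore satisfy $\ell_n\le\frac n{n+2}\ell_{n+1}$. It follows that $\ell_n\le\frac{n(n+1)}{k(k+1)}\ell_k$ for all $k>n$. Since $\ell_k=O(k)$, we get $\ell_n=0$ for all $n$, and so $\bbP=\bbP'$.
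\end{proof}

\subsection{Local changes of the drift}
From now on Assumptions \ref{as:A} and \ref{as:B} are in force.

\begin{lemma}\label{lem:cut}
Let $\tilde b(t,x)$ be measurable, with $\|\tilde b(t,x)\|\le C(1+\|x\|)$ and $\tilde b_v=b_v$ for all but finitely many $v$. For each $x\in\mX$, the system with $\tilde b$ in place of $b$ has a unique solution law $\tilde\bbP_x$ on $[0,T]$, and
\[
\mH(\bbP_x|\tilde\bbP_x)=\frac14\sum_v\int_0^T\E^{\bbP_x}\big|b_v(X(t))-\tilde b_v(t,X(t))\big|^2dt .
\]
Suppose also that $\bbT$ is partitioned into finitely many blocks, and that each $\tilde b_v$ depends only on $t$ and the coordinates in the block of $v$. Then the blocks are independent under $\tilde\bbP_x$, and the law of each depends only on its own drift and initial values.
\end{lemma}

\begin{proof}
Solutions of both systems satisfy \eqref{eq:apriori}. Novikov's condition therefore holds on short intervals \cite[Corollary 3.5.14]{KS}, and Girsanov's theorem applies in both directions. This gives existence, uniqueness and the entropy formula. In the partitioned case, take for each block any solution of its own equations, and make these solutions independent. The result solves the whole system, so its law is $\tilde\bbP_x$.
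\end{proof}

Let $\mN$ be the standard Gaussian law on $\R^d$. Let $R$ be the law of the stationary Ornstein--Uhlenbeck process $d\zeta=-\zeta\,dt+\sqrt2\,dB$. It is invariant under time reversal and has marginals $\mN$. Write $w(t):=\nabla W(X_0(t)-X_1(t))$.

\begin{corollary}\label{cor:cut}
If $P_0$ is admissible, then for $0\le s<t\le T$,
\begin{equation}\label{eq:Jpath}
\sfJ(X[s,t])\le\bbJ(P_s)+\frac12\int_s^t\E|w(u)|^2du .
\end{equation}
Moreover, $\mathcal E_T:=\mH\big(\mL(X[0,T])\,\big|\,R\otimes\mL(X_{-0}[0,T])\big)$ satisfies
\begin{equation}\label{eq:ET}
\mathcal E_T\le\mH(\mL(X_0(0))|\mN)+\kap\bbJ(P_0)+\frac14\int_0^T\E\big[|b_0(X(u))-X_0(u)|^2+\kap|w(u)|^2\big]du<\infty .
\end{equation}
In particular, every $P_t$ is admissible.
\end{corollary}

\begin{proof}
For \eqref{eq:Jpath}, delete the interaction on the edge $\{0,1\}$, and start the new system at time $s$ from $\mL(X_{\mT_1}(s))\otimes\mL(X_{\mT_1^c}(s))$. Its two halves are independent, so \eqref{eq:proj} and Lemma \ref{lem:cut} give the bound.

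For \eqref{eq:ET}, delete all interactions at the root, give the root the drift $-x_0$, and start from $\mN\otimes\mL(X_{-0}(0))$. The resulting law has the form $R\otimes\bbQ'$, and $\mathcal E_T\le\mH(\mL(X[0,T])|R\otimes\bbQ')$. Now use Lemma \ref{lem:cut} and $I(X_0(0);X_{-0}(0))\le\sfC(X(0))\le\kap\bbJ(P_0)$.

Admissibility of $P_t$ follows from \eqref{eq:apriori}, from \eqref{eq:Jpath} with $s=0$, and from \eqref{eq:ET}.
\end{proof}

\section{Proof of the H-Theorem}\label{sec:H}

\subsection{Preliminaries}
We begin with the functional $\sfB$ of \eqref{eq:JCB}. Part (1) of the next lemma is an analog of the Abramov--Rokhlin formula of \cite{Bo2}. The monotonicity in part (2) is known for finite alphabets \cite{Bo1,BC,BBS}.

\begin{lemma}\label{lem:B}
Let $Z$ be an invariant field with $\sfJ(Z)<\infty$, and let $Y_v=f(Z_v)$ for a measurable map $f$.
\begin{enumerate}
\item $\sfJ(Y)+\sfJ(Z|Y)\le\sfJ(Z)$, and $\sfB(Z)=\sfB(Y)+I(Z_0;Y|Y_0)+\sfB(Z|Y)$.
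\item For finite $A$, let $D(A)=\E\,\mH\big(\mL(Z_A|Y)\,\big|\bigotimes_{v\in A}\mL(Z_v|Y)\big)$. Then $D(A)<\infty$, and the sequence $D(S_r)-\frac\kap2D(E_r)$ is nondecreasing with limit $\sfB(Z|Y)$.
\item $\frac\kap2I(Z_0;Z_1|Y)\le\sfB(Z|Y)\le I(Z_0;Z_{\mT_1}|Y)+(\frac\kap2-1)\sfJ(Z|Y)\le\frac\kap2\sfJ(Z|Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By invariance, $\iota:=I(Z_A;Y|Y_A)$ has the same value for $A=\mT_1,\dots,\mT_\kap$ and $A=\mT_1^c$. The chain rule gives
\[
\sfJ(Z)=\sfJ(Y)+\sfJ(Z|Y)+2\iota,\qquad
\sfC(Z)=\sfC(Y)+\sfC(Z|Y)+\kap\iota+I(Z_0;Y|Y_0).
\]
All terms are finite, and $\iota$ cancels in $\sfC-\frac\kap2\sfJ$.

(2) Attaching a new vertex to a connected set increases $D$ by at most $\sfJ(Z|Y)$, so $D$ is finite. It is invariant under automorphisms, and
\[
D(A\cup A')+D(A\cap A')-D(A)-D(A')=I(Z_{A\setminus A'};Z_{A'\setminus A}\,|\,Z_{A\cap A'},Y)\ge0 .
\]
The set $E_{r+1}$ is the union of two balls of radius $r$ that meet in $E_r$. The ball $S_{r+1}$ is the union of $\kap$ copies of $E_{r+1}$, any two of which meet in $S_r$. Hence
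\begin{equation}\label{eq:super}
D(E_{r+1})\ge2D(S_r)-D(E_r),\qquad D(S_{r+1})\ge\kap D(E_{r+1})-(\kap-1)D(S_r).
\end{equation}
Combining these,
\begin{equation}\label{eq:mono}
D(S_{r+1})-\tfrac\kap2D(E_{r+1})\ge\tfrac\kap2D(E_{r+1})-(\kap-1)D(S_r)\ge D(S_r)-\tfrac\kap2D(E_r).
\end{equation}
The quantities $D(S_r)-\kap D(\mT_1^r)$ and $D(E_r)-2D(\mT_1^r)$ are $\sfC(Z|Y)$ and $\sfJ(Z|Y)$ with $Z$ restricted to $S_r$ and to $E_r$, respectively. They converge to $\sfC(Z|Y)$ and $\sfJ(Z|Y)$, because mutual information is continuous along increasing $\sigma$-fields. This identifies the limit.

(3) The lower bound follows from \eqref{eq:mono} with $r=0$. For the upper bounds, note that the first term of $\sfC(Z|Y)$ is $I(Z_0;Z_{\mT_1}|Y)$ and that every term is at most $\sfJ(Z|Y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:relation}]
(1) Apply Lemma \ref{lem:B}(2) with $Z=X$ and $Y$ constant. Here $D(A)=|A|h(X_0)-h(X_A)$ and $|S_r|-\frac\kap2|E_r|=1$.

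(2) Under $P^\lambda$, conditional independence across edges and invariance give
\[
\sfJ(X)=I(X_1;X_{\mT_1^c})+I(X_{\mT_1};X_0|X_1)\le2I(X_1;X_{\mT_1^c})=2I(X_1;X_0,X_2,\dots,X_\kap)<\infty .
\]
The same conditional independence makes both inequalities in \eqref{eq:super} equalities for $r\ge1$. The sequence in (1) is therefore constant.

(3) In the density of $P^\lambda$ on $S_r$, $r\geq2$, only $1+\kap$ factors involve $x_0$. Hence the score is $\nabla_0\log\lambda(X_{S_1})+\sum_{v=1}^\kap\eta_v$. Here $\eta_v$ is $\nabla_1\log(\lambda/\bar\lambda)$ evaluated on the neighborhood of $v$, with $0$ as the first leaf. Given $X_{S_1}$, the $\eta_v$ are independent and centered. Expanding the square in \eqref{eq:Iinf} gives $\bbI_\kap(\lambda)$.

(4) We have $\Iinf(P)=0$ if and only if $\E[\nabla_0f]=\E[b_0f]$ for all $f\in\mD$. This says that the conditional law $\varrho$ of $X_0$ given $X_{-0}$ a.s.\ solves $\nabla\varrho=-b_0\varrho$ in distributions, which is the Gibbs property.
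\end{proof}

\subsection{Time reversal}
Fix $T<\infty$ and a solution with admissible initial law. The next lemma follows the method of \cite{FW}.

\begin{lemma}\label{lem:reversal}
For a.e.\ $t\in[0,T]$ the law $P_t$ has a score $\xi_t$, and $\beta^-_t:=X_0(t)+b_0(X(t))+2\xi_t(X(t))$ satisfies
\begin{equation}\label{eq:energy}
\frac14\int_0^T\E|\beta^-_t|^2dt\le\mathcal E_T .
\end{equation}
Moreover, $\hat X(u):=X(T-u)$ satisfies $d\hat X_0(u)=(\beta^-_{T-u}-\hat X_0(u))\,du+\sqrt2\,d\hat B(u)$, where $\hat B$ is a Brownian motion in the natural filtration $(\hat\mF_u)$ of the whole field $\hat X$.
\end{lemma}

\begin{proof}
Let $\bbQ=R\otimes\mL(X_{-0}[0,T])$ and $M(u)=\hat X_0(u)-\hat X_0(0)+\int_0^u\hat X_0(r)\,dr$. Under $\bbQ$, the process $M/\sqrt2$ is an $(\hat\mF_u)$-Brownian motion. For bounded simple predictable $\varphi$, the variable $\exp(\int\varphi\cdot dM-\int|\varphi|^2du)$ thus has $\bbQ$-mean one. The variational formula for relative entropy gives
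\[
\E\int_0^T\varphi\cdot dM\le\mathcal E_T+\E\int_0^T|\varphi|^2du .
\]
By scaling $\varphi$ and applying the Riesz theorem, we find a predictable $\hat\beta$ with $\frac14\E\int|\hat\beta|^2du\le\mathcal E_T$ such that $M-\int\hat\beta\,du$ is a martingale. Since $\mL(X[0,T])\ll\bbQ$, its quadratic covariation is $2u\,\mathrm{Id}$. By L\'evy's theorem it is $\sqrt2$ times a Brownian motion.

It remains to identify $\beta_t:=\hat\beta_{T-t}$. At each Lebesgue point $t$ of $u\mapsto\beta_u\in L^2$,
\[
\beta_t-X_0(t)=\lim_{\delta\downarrow0}\delta^{-1}\E\big[X_0(t-\delta)-X_0(t)\,\big|\,X[t,T]\big]\quad\text{in }L^2 .
\]
By the Markov property, $\beta_t$ is a function of $X(t)$. For $f\in\mD$, It\^o's formula in forward time gives
\[
\lim_{\delta\downarrow0}\delta^{-1}\E\big[(X_0(t)-X_0(t-\delta))f(X(t))\big]=\E\big[(2\nabla_0f-b_0f)(X(t))\big].
\]
Comparing the two limits shows that $\frac12(\beta_t-X_0(t)-b_0(X(t)))$ is the score of $P_t$.
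\end{proof}

Whenever an interval $[s,t]$ is fixed, we write $t_k=s+k2^{-n}(t-s)$ for the points of its $n$th dyadic partition. Sums over $k$ run from $1$ to $2^n$.

\begin{lemma}\label{lem:pieces}
Let $(\mF_u)$ be the natural filtration of a field of continuous processes. Let $\zeta$ be adapted, with $d\zeta=(\beta-\zeta)\,du+\sqrt2\,dB$, where $B$ is an $(\mF_u)$-Brownian motion and $\beta$ is progressive and square integrable. Set
\[
K(s,t)=\E\,\mH\big(\mL(\zeta[s,t]\,|\,\mF_s)\,\big|\,R_{\zeta(s)}\big),
\]
where $R_z$ is the Ornstein--Uhlenbeck law started from $z$. Then $\sum_kK(t_{k-1},t_k)\to\frac14\int_s^t\E|\beta_u|^2du$ as $n\to\infty$.
\end{lemma}

\begin{proof}
We claim that
\[
\frac14\int_s^t\E\big|\E[\beta_u|\mF_s]\big|^2du\le K(s,t)\le\frac14\int_s^t\E|\beta_u|^2du .
\]
Given $\zeta(s)$, the map $\zeta\mapsto M:=\zeta-\zeta(s)+\int_s^\cdot\zeta$ is a bijection that sends $R_{\zeta(s)}$ to the law of $\sqrt2$ times a Brownian motion. The upper bound is then the standard bound of entropy by the energy of a drift \cite[Proposition 1]{Le}. For the lower bound, apply the variational formula, conditionally on $\mF_s$, to $\int\varphi\cdot dM-\int|\varphi|^2du$ with $\varphi_u=\frac12\E[\beta_u|\mF_s]$.

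Now sum these bounds over the partition. For fixed $u$, let $u_n$ be the last partition point not exceeding $u$. By continuity of paths, $\mF_{u_n}$ increases to $\mF_u$. Martingale convergence and dominated convergence show that the summed lower bound tends to the upper bound.
\end{proof}

\subsection{Proof of the H-theorem}

\begin{proof}[Proof of Theorem \ref{thm:H}]
Fix $T<\infty$. Admissibility was proved in Corollary \ref{cor:cut}. By Lemma \ref{lem:reversal},
\[
G(t):=\Hinf(P_t)+\int_0^t\Iinf(P_u)\,du
\]
is finite. In the first two steps we prove that, for $0\le s<t\le T$,
\begin{equation}\label{eq:defect}
G(s)-G(t)=\lim_{n\to\infty}\sum_k\sfB\big(X[t_{k-1},t_k]\,\big|\,X(t_k)\big).
\end{equation}

\emph{Step 1: Apply the chain rule in both directions of time.}
Let $F(t)=\mH(\mL(X_0(t))|\mN)+\sfB(X(t))$ and $Z=X[s,t]$. For $u\in\{s,t\}$, let $K_u$ be the expected relative entropy of $\mL(Z_0|X(u))$ with respect to $R$, restricted to $[s,t]$ and conditioned to equal $X_0(u)$ at time $u$. Then
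\[
\mH(\mL(Z_0)|R)+I\big(Z_0;X(u)\,\big|\,X_0(u)\big)=\mH(\mL(X_0(u))|\mN)+K_u .
\]
By \eqref{eq:Jpath} we may apply Lemma \ref{lem:B}(1) with $Y=X(u)$, which gives
\[
\mH(\mL(Z_0)|R)+\sfB(Z)=F(u)+K_u+\sfB(Z|X(u)).
\]
The left side is finite and does not depend on $u$. Writing $K^+(s,t)=K_s$ and $K^-(s,t)=K_t$, we obtain
\begin{equation}\label{eq:twoway}
F(s)-F(t)=K^-(s,t)-K^+(s,t)+\sfB(X[s,t]|X(t))-\sfB(X[s,t]|X(s)).
\end{equation}

We sum \eqref{eq:twoway} over the dyadic partition. By the Markov property, Lemma \ref{lem:pieces} applies to $K^+$ with $\beta^+=X_0-b_0$. By Lemma \ref{lem:reversal} and the reversibility of $R$, it applies in reversed time to $K^-$ with $\beta^-=X_0+b_0+2\xi$.

To bound the last term of \eqref{eq:twoway}, condition on $X(s)$ and freeze the force on the edge $\{0,1\}$ at its value at time $s$. The two halves of the tree become independent. Lemma \ref{lem:B}(3), \eqref{eq:proj} and Lemma \ref{lem:cut} give
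\[
0\le\sfB(X[s,t]|X(s))\le\frac\kap2\sfJ(X[s,t]|X(s))\le\frac\kap4\int_s^t\E|w(u)-w(s)|^2du .
\]
By \eqref{eq:apriori}, $w$ is uniformly continuous from $[0,T]$ to $L^2$. The sum of these terms over the partition therefore tends to zero. Since $\frac14(|\beta^-|^2-|\beta^+|^2)=(b_0+\xi)\cdot(X_0+\xi)$, we conclude that the limit below exists and
\begin{equation}\label{eq:F}
F(s)-F(t)=\int_s^t\E\big[(b_0+\xi_u)\cdot(X_0+\xi_u)\big]du+\lim_{n\to\infty}\sum_k\sfB\big(X[t_{k-1},t_k]\,\big|\,X(t_k)\big).
\end{equation}
Here and in the next step, integrands are evaluated at $X(u)$.

\emph{Step 2: Add the energy.}
By invariance, $P_u$ has a score $\xi_u^v$ at every vertex $v$, for a.e.\ $u$. For $f\in\mD$, It\^o's formula and the definition of the score give
\[
\E f(X(s))-\E f(X(t))=\int_s^t\sum_v\E\big[(b_v+\xi^v_u)\cdot\nabla_vf\big]du .
\]
By truncation, mollification and \eqref{eq:energy}, this extends to $C^1$ functions of finitely many coordinates whose gradient has linear growth. Take $f=g-\frac12|x_0|^2$. For $1\le v\le\kap$ we have $\nabla_vg=\frac12\nabla W(x_v-x_0)$, and flipping the edge $\{0,v\}$ gives
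\[
\E[(b_v+\xi^v_u)\cdot\nabla_vg]=\tfrac12\E[(b_0+\xi_u)\cdot\nabla W(X_0-X_v)].
\]
Adding the term $v=0$, we obtain
\[
\E f(X(s))-\E f(X(t))=\int_s^t\E\big[(b_0+\xi_u)\cdot(b_0-X_0)\big]du .
\]
Since $\Hinf(P_t)=F(t)+\E f(X(t))-\frac d2\log2\pi$, adding this to \eqref{eq:F} proves \eqref{eq:defect}.

\emph{Step 3: Bound the remainder.}
Set
\[
j(s,t)=\sfJ(X[s,t]|X(t)),\qquad j_0(s,t)=I\big(X_0[s,t];X_{-0}[s,t]\,\big|\,X(t)\big).
\]
By the Markov property, neither changes if we replace $[s,t]$ by $[s,T]$ and condition on $X[t,T]$. Both therefore have the form considered in Lemma \ref{lem:diag}.

For $j_0$, the $\sigma$-fields are generated by $X_0[t,T]$ and $X_{-0}[t,T]$, and we use the product measure in \eqref{eq:ET}. Under $R$, the reversed filtration of the root is generated by an initial value and a Brownian motion, so its martingales are continuous. The last assertion of Lemma \ref{lem:diag} gives $\sum_kj_0(t_{k-1},t_k)\to0$. By \eqref{eq:defect} and Lemma \ref{lem:B}(3),
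\begin{equation}\label{eq:Gbound}
0\le G(s)-G(t)\le\Big(\frac\kap2-1\Big)\liminf_{n\to\infty}\sum_kj(t_{k-1},t_k).
\end{equation}

Next define
\begin{equation}\label{eq:Jtilde}
J(t):=\bbJ(P_t)-\frac12\int_0^t\E|w(u)|^2du .
\end{equation}
Lemma \ref{lem:B}(1) and \eqref{eq:Jpath} give $0\le j(s,t)\le J(s)-J(t)$, so $J$ is nonincreasing. It is also lower semicontinuous, because mutual information is lower semicontinuous under weak convergence. Hence $J$ is right-continuous. From \eqref{eq:Gbound} we get
\[
0\le G(s)-G(t)\le\Big(\frac\kap2-1\Big)(J(s)-J(t)).
\]
Thus $G$ is nonincreasing and right-continuous, and \eqref{eq:jumpbound} holds.

\emph{Step 4: Show that the remainder consists of jumps.}
Fix $\eps>0$. Apply Lemma \ref{lem:diag} to $j$, with the $\sigma$-fields generated by $X_{\mT_1}[t,T]$ and $X_{\mT_1^c}[t,T]$. As the product measure we take the product of the two marginal laws, which is allowed by \eqref{eq:Jpath}. We obtain a finite set $\Theta\subset[0,T]$.

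By \eqref{eq:Gbound}, the total decrease of $G$ over any finite family of disjoint closed intervals avoiding $\Theta$ is at most $(\frac\kap2-1)\eps$. The measure $-dG$ therefore gives mass at most $(\frac\kap2-1)\eps$ to $(0,T]\setminus\Theta$. Since $\eps$ is arbitrary, this measure is purely atomic, which is \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lyap}]
By the supremum formula in \eqref{eq:Iinf}, $u\mapsto\Iinf(P_u)$ is lower semicontinuous. If $P_s$ is not a Gibbs measure, this function is thus positive near $s$, and the first claim follows from \eqref{eq:H}. For the second claim, combine \eqref{eq:H} with $\bbH_\kap(\mu_t)\le\Hinf(P_t)$ and $\Hinf(P_0)=\bbH_\kap(\mu_0)$.
\end{proof}

\section{Jumps of the Free Energy}\label{sec:jumps}

\subsection{A lower bound on the jumps}

\begin{lemma}\label{lem:lower}
In the setting of Theorem \ref{thm:H}, let $Z=X[s,t]$. Then
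\[
\sum_{s<u\le t}\Delta_u\ge\frac\kap2I(Z_0;Z_1)-I\big(Z_0;Z_{-0}\,\big|\,X_0(t)\big)-\frac\kap2\bbJ(P_t).
\]
\end{lemma}

\begin{proof}
Let $Z^k=X[t_k,t]$. Lemma \ref{lem:B}(1) and the Markov property give
\[
\sfB\big(X[t_{k-1},t_k]\,\big|\,X(t_k)\big)=\sfB(Z^{k-1})-\sfB(Z^k)-I(Z_0^{k-1};Z^k_{-0}|Z^k_0).
\]
The last information is at most $I(Z_0^{k-1};Z_{-0}|Z^k_0)$, and these bounds add up to $I(Z_0;Z_{-0}|X_0(t))$. By \eqref{eq:defect}, the sum of the jumps is at least $\sfB(Z)-\sfB(X(t))-I(Z_0;Z_{-0}|X_0(t))$. Now apply Lemma \ref{lem:B}(3).
\end{proof}

\subsection{A random code}
Fix $\kap\ge3$. Let $N$ be large, $[N]=\{1,\dots,N\}$, and $M=\lfloor N^{\kap-1}/(\log N)^2\rfloor$. A \emph{codebook} is a map from the multisets of $\kap$ elements of $[N]$ to $[M]$.

A \emph{channel} is a family of probability laws $p(\cdot|i,j)$, $i,j\in[N]$, on a common space. We identify them with their densities with respect to a dominating measure. In the application, $j$ is the label of a vertex, $i$ is the label of its parent, and the output is what is observed in its branch. Set
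\[
\bar p(\cdot|i)=\frac1N\sum_jp(\cdot|i,j),\qquad z(p)=\int\max_{i,j}p(\cdot|i,j),\qquad\bar z(p)=\int\max_i\bar p(\cdot|i).
\]
The number $\log z(p)$ is Sibson's information of order infinity \cite{Si}. It bounds the mutual information between input and output, as one sees by comparing each $p(\cdot|i,j)$ with the probability density $\max_{i,j}p(\cdot|i,j)/z(p)$. For fixed $N$, both $z$ and $\bar z$ are Lipschitz in total variation. Neither increases when the output is passed through a Markov kernel.

Given $p$, let $p^*(\cdot|i,j)$ be the law of
\[
\big(c,\ c(\{i,l_2,\dots,l_\kap\}),\ O_2,\dots,O_\kap\big).
\]
Here the codebook $c$ and the labels $l_v\in[N]$ are independent and uniform. Given these, the $O_v$ are independent with laws $p(\cdot|j,l_v)$.

\begin{lemma}\label{lem:code}
There is a constant $C_\kap$ such that, with $\eps_N=C_\kap(\log N)^{-1/2}$, every channel satisfies
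\[
z(p^*)\le\bar z(p)^{\kap-1}+\eps_Nz(p)^{\kap-1},\qquad\bar z(p^*)\le1+\eps_Nz(p)^{\kap-1}.
\]
\end{lemma}

\begin{proof}
Use the uniform law as the dominating measure for $c$. The density of $p^*$ at $(c,a,o)$ is then
\[
N^{1-\kap}\sum_{l_2,\dots,l_\kap}\mathbf 1\{c(\{i,l_2,\dots,l_\kap\})=a\}\prod_{v=2}^\kap p(o_v|j,l_v).
\]
Fix $a,o,i,j$, and let $\Pi(o)=\prod_v\max_{i',j'}p(o_v|i',j')$. As a function of the random codebook, the density is a weighted sum of independent Bernoulli$(1/M)$ variables, one for each multiset $\{l_2,\dots,l_\kap\}$. The weights are at most $\kap!N^{1-\kap}\Pi(o)$ and add up to at most $\Pi(o)$. The mean is $M^{-1}\prod_v\bar p(o_v|j)$.

By Bernstein's inequality and the associated maximal inequality \cite[Corollary 2.6]{BLM}, the expected maximum over $(i,j)$ of the absolute deviation from the mean is at most
\[
C\,\Pi(o)\Big(\sqrt{M^{-1}N^{1-\kap}\log N}+N^{1-\kap}\log N\Big)\le\eps_N\frac{\Pi(o)}M .
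\]
Summed over $a$ and integrated over $o$, this error is $\eps_Nz(p)^{\kap-1}$. The mean contributes at most $\bar z(p)^{\kap-1}$ to $z(p^*)$. Since it does not depend on $i$, it contributes exactly $1$ to $\bar z(p^*)$.
\end{proof}

\subsection{Potentials that compute the code}
Give each vertex a label $\sigma_v\in[N]$ and a codebook $c_v$, all independent and uniform. Let $\Sigma_v$ be the multiset $\{\sigma_u:u\sim v\}$. Let $\chi_v$ be the image of the pair $(c_v,c_v(\Sigma_v))$ under a fixed injection into the integers. We first compute $\chi_v$ by the ordinary differential equations
\begin{equation}\label{eq:ode}
\dot y^1_v=-12y_v^1,\qquad
\dot y^2_v=-12y^2_v+\sum_{u\sim v}\phi(y^1_v-y^1_u),\qquad
\dot y^3_v=-y^3_v+\psi(y^1_v,y^2_v),
\end{equation}
with $y_v(0)=(3^{\sigma_v},q(\sigma_v,c_v),0)$. Superscripts denote coordinates.

\begin{lemma}\label{lem:ode}
There exist an odd $\phi\in C_c^\infty(\R)$, a function $\psi\in C_c^\infty(\R^2)$, a real function $q$, and times $0<\tau_1<\tau_2$ with the following properties. For $t\ge\tau_1$, all terms $\phi(y_v^1-y_u^1)$ vanish, and $y^2_v/y^1_v$ is an injective function of $(\sigma_v,c_v,\Sigma_v)$ that does not depend on $t$. For $t\ge\tau_2$, we have $y_v^3(t)=e^{-t}\chi_v$.
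\end{lemma}

\begin{proof}
If $\phi$ is odd and vanishes near $0$, the interaction terms vanish after some deterministic time $\tau_1$. From then on,
\[
y^2_v(t)=e^{-12t}\Big(q(\sigma_v,c_v)+\sum_{u\sim v}k(3^{\sigma_v}-3^{\sigma_u})\Big),\qquad k(x):=\int_0^\infty e^{12t}\phi(e^{-12t}x)\,dt .
\]
The function $k$ is odd, and $k(x)=\frac x{12}\int_0^x\phi(r)r^{-2}dr$ for $x>0$. Its values at finitely many positive points can therefore be prescribed. Make them rationally independent at the positive differences $3^i-3^j$. For fixed $i$, the numbers $|3^i-3^j|$ with $j\ne i$ are distinct. Hence $\sigma_v$ and the sum over $u$ determine $\Sigma_v$. A generic choice of $q$ then makes the slope $y_v^2/y_v^1$ injective.

The curves $(y^1_v,y^2_v)$ enter the strip $\{0<y^1<e^{-12\tau_1}\}$ after time $\tau_1$. They cross it along finitely many disjoint rays, one for each value of $(\sigma_v,c_v,\Sigma_v)$. Let $\psi$ be a sum of bumps compactly supported in the strip, each meeting only one ray. Scale the bumps so that $\int_0^\infty e^t\psi(y^1_v,y^2_v)\,dt=\chi_v$. This gives the last property.
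\end{proof}

We now embed \eqref{eq:ode} in \eqref{eq:system} by placing the three coordinates on widely separated scales. For $T>\tau_2$, let
\[
L=e^T,\qquad L_1=L^{11},\qquad L_2=L^5,\qquad L_3=L^2,\qquad\bar X_v=(L_1y_v^1,L_2y_v^2,L_3y_v^3).
\]
Define
\begin{gather*}
U(x)=6(x^1)^2+6(x^2)^2+\tfrac12(x^3)^2+V(x),\qquad
V(x)=-L_2L_3\,\psi\Big(\frac{x^1}{L_1},\frac{x^2}{L_2}\Big)\sin\frac{x^3}{L_2},\\
W(x)=-L_1L_2\,\phi\Big(\frac{x^1}{L_1}\Big)\sin\frac{x^2}{L_1}.
\end{gather*}
These potentials have the form stated in Theorem \ref{thm:jumps}, and they satisfy Assumptions \ref{as:A} and \ref{as:B}. Let $X_v(0)$ be $\bar X_v(0)$ plus an independent uniform point of $[0,1]^3$. This initial law is i.i.d.\ and admissible.

In the rest of the section, $O(\cdot)$ and $o(\cdot)$ refer to $T\to\infty$ with $N$ fixed. For random variables they refer to the $L^2$ norm. We write $e_1,e_2,e_3$ for the standard basis of $\R^3$.

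\begin{lemma}\label{lem:track}
Uniformly in $t\in[0,T]$ and $u\sim v$, we have $X_v=\bar X_v+O(1)$ and
\begin{equation}\label{eq:forces}
\nabla W(X_v-X_u)=-L_2\phi(y^1_v-y^1_u)e_2+O(L^{-1}),\qquad\nabla V(X_v)=-L_3\psi(y^1_v,y^2_v)e_3+O(L^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
Each coordinate of $X_v$ solves a linearly damped equation. The forcing is bounded by $CL_2$ for the second coordinate and by $CL_3$ for the third. Hence $X^2_v=O(L_2)$ and $X^3_v=O(L_3)$.

We have $|\sin r|\le|r|$, $|1-\cos r|\le|r|$ and $L_2^2/L_1=L_3^2/L_2=L^{-1}$. Along the solution, $\partial_1W$, $\partial_1V$ and $\partial_2V$ are therefore $O(L^{-1})$. Likewise, the cosines in $\partial_2W$ and $\partial_3V$ may be replaced by $1$ at a cost $O(L^{-1})$.

We now treat the coordinates in order. The first equation gives $X^1_v-\bar X^1_v=O(1)$. Since $\phi$ is Lipschitz and $L_2/L_1\le L^{-1}$, the estimate for $\nabla W$ follows. The second equation then gives $X^2_v-\bar X^2_v=O(1)$. Since $\psi$ is Lipschitz and $L_3/L_2\le L^{-1}$, the estimate for $\nabla V$ follows. The third equation finally gives $X_v^3-\bar X_v^3=O(1)$.
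\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jumps}]
\emph{Step 1: Decouple the root.}
Let $\bbP$ be the joint law of the labels, the codebooks and $X[0,T]$. Define $\bbQ$ by replacing $\nabla V(X_0)$, and the forces at both ends of each edge at the root, with their leading terms in \eqref{eq:forces}. Apply Lemma \ref{lem:cut} conditionally on the labels, the codebooks and $X(0)$. Together with Lemma \ref{lem:track}, it gives
\begin{equation}\label{eq:PQ}
\mH(\bbP|\bbQ)=O(TL^{-2})=o(1).
\end{equation}
By Pinsker's inequality, $\bbP$ and $\bbQ$ are also $o(1)$ apart in total variation.

Write $\boldsymbol\sigma=(\sigma_0,\dots,\sigma_\kap)$. Under $\bbQ$ and given $\boldsymbol\sigma$, the variables $(c_0,X_0),X_{\mT_1},\dots,X_{\mT_\kap}$ are independent, and the law of $X_{\mT_v}$ depends only on $(\sigma_0,\sigma_v)$. Moreover, $X_0-\bar X_0$ is an Ornstein--Uhlenbeck process independent of the labels, the codebooks and $X_{-0}$. By Lemma \ref{lem:ode}, $\bar X_0(T)=L\chi_0e_3+O(L^{-1})$. Up to a further error $o(1)$ in total variation, we may thus assume that
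\begin{equation}\label{eq:output}
X_0(T)=L\chi_0e_3+\text{an independent noise of size }O(1).
\end{equation}

\emph{Step 2: Estimate the information in the trajectories.}
Let $Z=X[\tau_1,T]$. By Lemmas \ref{lem:ode} and \ref{lem:track}, $(\sigma_v,\Sigma_v)$ can be recovered from $X_v(\tau_1)$ with error probability $o(1)$. We have $H(\sigma_v,\Sigma_v)\ge(\kap+1)\log N-\log\kap!$, while $H(\sigma_0,\Sigma_0,\sigma_1,\Sigma_1)\le2\kap\log N$. Therefore
\begin{equation}\label{eq:a}
I(Z_0;Z_1)\ge2\log N-2\log\kap!-o(1).
\end{equation}

Next, by \eqref{eq:proj} and \eqref{eq:PQ}, and then by \eqref{eq:output} and Fano's inequality,
\[
I(Z_0;Z_{-0}|X_0(T))\le H(\boldsymbol\sigma|X_0(T))+I(Z_0;Z_{-0}|\boldsymbol\sigma)\le H(\boldsymbol\sigma|\chi_0)+o(1).
\]
Two independent copies of $\Sigma_0$ have the same image under $c_0$ with probability at most $M^{-1}+\kap!N^{-\kap}\le2/M$. By Jensen's inequality, $H(c_0(\Sigma_0)|c_0)\ge\log(M/2)$. Since $H(\boldsymbol\sigma|\chi_0)=H(\boldsymbol\sigma)-H(c_0(\Sigma_0)|c_0)$, we get
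\begin{equation}\label{eq:b}
I(Z_0;Z_{-0}|X_0(T))\le(\kap+1)\log N-\log(M/2)+o(1).
\end{equation}

\emph{Step 3: Show that the two halves share little information at time $T$.}
Under $\bbQ$, the two halves of the tree are independent given $(\sigma_0,\sigma_1)$. By \eqref{eq:proj} and \eqref{eq:PQ},
\begin{equation}\label{eq:Jlabel}
\bbJ(P_t)\le I\big(\sigma_0,\sigma_1;X_{\mT_1}(t)\big)+o(1),\qquad t\in[0,T].
\end{equation}
Let $p_r(\cdot|i,j)$ be the law of $X_{\mT_1^r}(T)$ given $(\sigma_0,\sigma_1)=(i,j)$ under $\bbP$. Let $\tilde p_r$ be the corresponding channel under $\bbQ$. These channels are $o(1)$ apart in total variation, uniformly in $r$.

By invariance, $p_{r+1}(\cdot|i,j)$ is the law of $(X_0(T),X_{\mT_2^r}(T),\dots,X_{\mT^r_\kap}(T))$ given $(\sigma_1,\sigma_0)=(i,j)$. By Step 1, it is within $o(1)$ of the image of $\tilde p_r^{\,*}$ under a Markov kernel, again uniformly in $r$.

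Choose $N$ so large that $(1+2^\kap\eps_N)^{\kap-1}+2^\kap\eps_N<2$. For all large $T$, Lemma \ref{lem:code} then shows that the bounds
\[
z(p_r)\le2,\qquad\bar z(p_r)\le1+2^\kap\eps_N
\]
pass from $r$ to $r+1$. They hold for $r=0$, where nothing is observed. Letting $r\to\infty$ and using \eqref{eq:Jlabel}, we obtain
\begin{equation}\label{eq:c}
\bbJ(P_T)\le\log2+o(1).
\end{equation}

\emph{Step 4: Conclude.}
Insert \eqref{eq:a}, \eqref{eq:b} and \eqref{eq:c} into Lemma \ref{lem:lower}. For large $T$, and with constants that depend only on $\kap$,
\[
\sum_{\tau_1<u\le T}\Delta_u\ge\log\frac MN-C\ge(\kap-2)\log N-2\log\log N-C' .
\]
The function $J$ of \eqref{eq:Jtilde} is nonincreasing. By \eqref{eq:Jlabel} we have $\bbJ(P_{\tau_1})\le2\log N+o(1)$, and by \eqref{eq:forces} we have $w=O(L^{-1})$ on $[\tau_1,T]$. Hence
\[
\sum_{\tau_1<u\le T}\big(\bbJ(P_{u-})-\bbJ(P_u)\big)\le J(\tau_1)-J(T)\le2\log N+o(1).
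\]
For $N$ and then $T$ large, the first sum exceeds $\frac\kap2-1-\eps$ times the second. Some $u$ therefore satisfies the first inequality of the theorem. In particular $\Delta_u>0$, and the second inequality follows from \eqref{eq:jumpbound}.
\end{proof}

\section{Functionals of the Root Marginal}\label{sec:gauss}

\subsection{Gaussian preliminaries}
Throughout this section the potentials are given by \eqref{eq:quad}, with $m\in(0,1]$. Let $\Lambda=2\sqrt{\kap-1}$. The spectral measure of $-\sfA$ at the root is the Kesten--McKay law
\[
\rho(d\ell)=\frac{\kap\sqrt{\Lambda^2-\ell^2}}{2\pi(\kap^2-\ell^2)}\,d\ell,\qquad|\ell|<\Lambda .
\]
Put $y=\Lambda-\ell$ and $a=\alpha-\ell=m+y$. Near $y=0$, the density of $\rho$ is asymptotic to a multiple of $y^{-1/2}$ if $\kap=2$, and of $y^{1/2}$ if $\kap\ge3$. This has the following consequence.
\begin{equation}\label{eq:gamma}
\parbox{0.85\textwidth}{Under the probability law proportional to $e^{-2sy}f\,d\rho$, where $f$ is positive and continuous on $[-\Lambda,\Lambda]$, the variable $sy$ converges with all its moments to a Gamma variable as $s\to\infty$.}
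\end{equation}

We identify functions of $\ell$ with the corresponding functions of the operator $-\sfA$. If $X(0)$ is centered Gaussian with covariance $C_0(\ell)$, then solving the linear equation shows that $X(t)$ is centered Gaussian with covariance
\begin{equation}\label{eq:Ct}
C_t=a^{-1}+e^{-2ta}(C_0-a^{-1}).
\end{equation}
The root marginal $\nu$ of a centered Gaussian field with covariance $C(\ell)$ is determined by
\[
c_0:=\E X_0^2=\int C\,d\rho,\qquad c_1:=-\E X_0X_1=\int\frac\ell\kap\,C\,d\rho,\qquad c_2:=\E X_1X_2=\int\frac{\ell^2-\kap}{\kap(\kap-1)}\,C\,d\rho .
\]

\begin{lemma}\label{lem:hessian}
There is an $\R^3$-valued polynomial $\varphi(y)$ of degree two such that, as $\nu\to\pi$,
\[
\bbH_\kap(\nu)-\bbH_\kap(\pi)=\frac12\Big|\int\varphi\,(C-a^{-1})\,d\rho\Big|^2+O\Big(\max_{k\le2}\Big|\int y^k(C-a^{-1})\,d\rho\Big|^3\Big).
\]
Moreover, $|\varphi'(0)|\le K$ and $|\varphi(0)|\ge m^{3/4}/K$, where $K$ depends only on $\kap$.
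\end{lemma}

\begin{proof}
Use the coordinates $e=\alpha c_0-\kap c_1$, $r=c_1/c_0$ and $p=(c_2/c_0-r^2)/(1-r^2)$. Then $\int g\,d\nu=e/2$. The covariance matrices of $\nu$ and $\bar\nu$ have determinants
\[
c_0^{\kap+1}(1-r^2)^\kap(1-p)^{\kap-1}(1+(\kap-1)p)\qquad\text{and}\qquad c_0^2(1-r^2).
\]
Hence, where $e>0$ and up to an additive constant,
\[
\bbH_\kap(\nu)=\frac{e-\log e}2+\Big[\frac12\log(\alpha-\kap r)-\frac\kap4\log(1-r^2)\Big]-\frac12\log\Big[(1-p)^{\kap-1}(1+(\kap-1)p)\Big].
\]

Let $\theta$ be the smaller root of $(\kap-1)\theta^2-\alpha\theta+1=0$. Direct substitution shows that $(\alpha+\sfA)^{-1}(0,v)=\frac\theta{1-\theta^2}(-\theta)^{|v|}$. Thus $\pi$ has coordinates $(e,r,p)=(1,\theta,0)$. Each of the three terms above is critical there, and their second derivatives are
\[
\frac12,\qquad\frac\kap2\cdot\frac{1-(\kap-1)\theta^2}{(1-\theta^2)^2},\qquad\frac{\kap(\kap-1)}2 .
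\]
At $\pi$ we also have $dr=\frac{1-\theta^2}\theta(dc_1-\theta\,dc_0)$ and $dp=\theta^{-1}(dc_2-2\theta\,dc_1+\theta^2dc_0)$. The expansion follows with
\[
\varphi=\Bigg(\frac{\alpha-\ell}{\sqrt2},\ \ \sqrt{\frac{1-(\kap-1)\theta^2}{2\kap\theta^2}}\,(\ell-\kap\theta),\ \ \sqrt{\frac{\kap(\kap-1)}{2\theta^2}}\Big(\frac{\ell^2-\kap}{\kap(\kap-1)}-\frac{2\theta\ell}\kap+\theta^2\Big)\Bigg).
\]

The coefficients are bounded uniformly in $m\in(0,1]$, which gives the bound on $\varphi'(0)$. Put $\eta=1-\theta\sqrt{\kap-1}>0$, so that $m=\eta^2/\theta$. Then $1-(\kap-1)\theta^2\ge\eta$. Since $\kap\le2(\kap-1)$, we also have $\Lambda-\kap\theta\ge\Lambda\eta$. The second component of $\varphi$ at $y=0$ is therefore at least a constant times $\eta^{3/2}$, which is of order $m^{3/4}$.
\end{proof}

\subsection{Non-monotonicity of the sparse free energy}

\begin{proof}[Proof of Theorem \ref{thm:nonmono}]
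\emph{Step 1: Quadratic potentials.}
We choose the initial variance so that $\E X_0(t)^2$ passes through its equilibrium value at a large time $s$. Let $\mathcal Z_s=\int e^{-2sa}d\rho$ and $\rho_s=\mathcal Z_s^{-1}e^{-2sa}\rho$. Let the $X_v(0)$ be i.i.d.\ centered Gaussian with variance $\int a^{-1}d\rho_s$. For smooth $f(y)$ and fixed $\delta\ge0$, \eqref{eq:Ct} gives
\[
\int f\,(C_{s+\delta}-a^{-1})\,d\rho=\mathcal Z_s\operatorname{Cov}_{\rho_s}\big(fe^{-2\delta a},-a^{-1}\big).
\]
By \eqref{eq:gamma} and Taylor's formula, as $s\to\infty$ this equals
\[
\eta_s\Big(e^{-2m\delta}\big(f'(0)-2\delta f(0)\big)+o(1)\Big),\qquad\eta_s:=m^{-2}\mathcal Z_s\operatorname{Var}_{\rho_s}(y)\to0 .
\]
Lemma \ref{lem:hessian} now yields
\[
\bbH_\kap(\mu_{s+\delta})-\bbH_\kap(\pi)=\frac{\eta_s^2}2\Big(e^{-4m\delta}\big|\varphi'(0)-2\delta\varphi(0)\big|^2+o(1)\Big).
\]
The leading term in the parentheses is at most $K^2$ for $\delta=0$. For $\delta=1/m$ and small $m$, it is at least $e^{-4}(2m^{-1/4}/K-K)^2>K^2$. Taking $s$ large gives $\bbH_\kap(\mu_s)<\bbH_\kap(\mu_{s+1/m})$. For this initial law, $t\mapsto\bbH_\kap(\mu_t)$ is continuous, so the strict inequality holds on an open set of pairs of times.

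\emph{Step 2: Bounded interaction force.}
Keep $U$ and the initial law, and fix $T>s+1/m$. Let $W_n$ be smooth and even, with $W_n=W$ on $[-n,n]$, $|W_n''|\le1$, and $W_n'$ bounded. Let $X^n$ be the corresponding solution, with the same initial values and Brownian motions as $X$. Since $|W_n'(x)-W'(x)|\le2|x|\mathbf 1_{\{|x|>n\}}$, Gronwall's inequality gives
\[
\sup_{t\le T}\E\|X^n(t)-X(t)\|^2\to0 .
\]
In particular, the energy terms in $\bbH_\kap(\mu^n_t)$ converge uniformly on $[0,T]$.

For the entropy terms we use the HWI inequality with zero curvature \cite{OV}. For laws on a Euclidean space with finite second moments, it states that
\[
|h(\nu)-h(\nu')|\le\mathcal W_2(\nu,\nu')\max\{\mathcal I(\nu),\mathcal I(\nu')\}^{1/2},
\]
where $\mathcal W_2$ is the Wasserstein distance and $\mathcal I$ is the Fisher information. The scores of a finite marginal are conditional expectations of the scores of the whole field. By \eqref{eq:ET} and \eqref{eq:energy}, the Fisher informations of $\mu^n_t$, $\bar\mu^n_t$, $\mu_t$ and $\bar\mu_t$ are thus bounded in $L^1(0,T)$, uniformly in $n$.

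It follows that $\bbH_\kap(\mu^n_\cdot)\to\bbH_\kap(\mu_\cdot)$ in $L^1(0,T)$. For large $n$, the strict inequality of Step 1 therefore persists on a set of pairs of positive measure.
\end{proof}

\subsection{Nonexistence of a Lyapunov function of the root marginal}

\begin{proof}[Proof of Theorem \ref{thm:nofunctional}]
\emph{Step 1: Reduce to a linear problem.}
Let $Q(y)$ be a polynomial of degree at most two that is close to $a$. The centered Gaussian field with covariance $1/Q$ has a bounded, positive definite precision operator of range two. The two sides of an edge are therefore conditionally independent given its endpoints, so the field is the lift of its root marginal. By \eqref{eq:Ct}, the corresponding local-field flow is described by the three moments
\[
\mathbf z_t(Q)=\Big(\int y^k\big(a^{-1}+e^{-2ta}(Q^{-1}-a^{-1})\big)\,d\rho\Big)_{k=0,1,2}.
\]
It converges to $\pi$ as $t\to\infty$. The derivative of $\mathbf z_t$ at $Q=a$ is $-\sfG_t$, where
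\[
\sfG_t=\Big(\int y^{j+k}e^{-2ta}a^{-2}\,d\rho\Big)_{j,k=0,1,2}
\]
is positive definite. Each $\mathbf z_t$ is thus a local diffeomorphism. In particular, every centered Gaussian $\lambda\in\mQ_{\kap,1}$ near $\pi$ arises from some $Q$, which proves the first assertion.

Suppose $\Phi$ is a function with the stated properties, viewed as a function of the three moments. For $\tau,s>0$ and $\delta\ge0$, the smooth map
\[
\Psi=\mathbf z_{s+\delta}\circ\mathbf z_s^{-1}\circ\mathbf z_\tau\circ\mathbf z_0^{-1}
\]
is defined near $\pi$ and fixes $\pi$. It follows one flow from time $0$ to $\tau$, and then another from time $s$ to $s+\delta$. Hence $\Phi\circ\Psi\le\Phi$, and $\pi$ is a Lyapunov stable fixed point of $\Psi$. By the principle of linearized instability, $D\Psi(\pi)$ has spectral radius at most one. With $\sfM=\sfG_\tau\sfG_0^{-1}$, this gives
\begin{equation}\label{eq:trace}
\big|\tr\big(\sfG_{s+\delta}\sfG_s^{-1}\sfM\big)\big|\le3 .
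\end{equation}

\emph{Step 2: Let $s\to\infty$.}
Row $j$ of $\sfG_{s+\delta}\sfG_s^{-1}$ lists the coefficients of the orthogonal projection of $y^je^{-2\delta a}$ onto the quadratic polynomials in $L^2(e^{-2sa}a^{-2}\rho)$. Normalize this measure to have mass one. By \eqref{eq:gamma}, the remainder in the second-order Taylor expansion at $y=0$ has norm $O(s^{-3})$. Also by \eqref{eq:gamma}, a quadratic polynomial of norm $O(s^{-3})$ has $k$th coefficient $O(s^{k-3})$. The projection thus converges to the Taylor polynomial, that is,
\[
\sfG_{s+\delta}\sfG_s^{-1}\to e^{-2m\delta}(\mathrm{Id}-2\delta\sfN+2\delta^2\sfN^2),\qquad\sfN_{jk}:=\mathbf 1_{\{k=j+1\}} .
\]
By \eqref{eq:trace}, the polynomial $\delta\mapsto\tr\sfM-2\delta\tr(\sfN\sfM)+2\delta^2\tr(\sfN^2\sfM)$ is bounded by $3e^2$ on $[0,1/m]$. All norms on quadratic polynomials on $[0,1]$ are equivalent, so for an absolute constant $C$,
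\begin{equation}\label{eq:contra}
|\sfM_{10}+\sfM_{21}|=|\tr(\sfN\sfM)|\le Cm .
\end{equation}

\emph{Step 3: Let $m\to0$.}
For $j=1,2$, row $j$ of $\sfM$ lists the coefficients of the projection of $y^je^{-2\tau a}/a$ onto the span of $1/a$, $y/a$ and $y^2/a$ in $L^2(\rho)$. As $m\to0$, we have $y/a\to1$ boundedly, $\rho$-a.e. Since $\int y^{-2}d\rho=\infty$, the norm of $1/a$ diverges, and $1/a$ divided by its norm tends weakly to zero. The Gram matrix of this unit vector, $y/a$ and $y^2/a$ therefore converges to an invertible block diagonal matrix.

It follows that $\sfM_{10}\to0$ and $\sfM_{21}\to c(\tau)$, where $c(\tau)$ is the constant coefficient of the projection of $ye^{-2\tau y}$ onto the span of $1$ and $y$ in $L^2(\rho)$. Since $\rho$ is symmetric with variance $\kap$, the projection of $y^2$ onto this span is $2\Lambda y+\kap-\Lambda^2$. Hence $c(0)=0$ and $c'(0)=2(\Lambda^2-\kap)=2(3\kap-4)>0$. Fix $\tau>0$ with $c(\tau)\ne0$. Then \eqref{eq:contra} fails for all sufficiently small $m$, so $\Phi$ cannot exist.
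\end{proof}

\appendix

\section{Mutual Information between Two Filtrations}\label{app}

Let $\Omega',\Omega''$ be Polish spaces. Let $(\mA_t)_{t\in[0,T]}$ and $(\mB_t)_{t\in[0,T]}$ be nonincreasing families of countably generated $\sigma$-fields of Borel sets in $\Omega'$ and $\Omega''$, respectively. Let $\bbP$ and $\bbQ=\bbQ'\otimes\bbQ''$ be probability measures on $\Omega'\times\Omega''$ with $\mH(\bbP|\bbQ)<\infty$. For $s<t$ define, under $\bbP$,
\[
j(s,t)=I(\mA_s;\mB_s\,|\,\mA_t\otimes\mB_t).
\]

\begin{lemma}\label{lem:diag}
For each $\eps>0$ there exist a finite set $\Theta\subset[0,T]$ and $\delta>0$ such that $\sum_kj(s_k,t_k)\le\eps$ for every finite family of intervals $[s_k,t_k]$ that have disjoint interiors, have length at most $\delta$, and avoid $\Theta$. If $t\mapsto\E^{\bbQ'}[f|\mA_t]$ is continuous in $L^2(\bbQ')$ for every bounded measurable $f$, then one can take $\Theta=\emptyset$.
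\end{lemma}

\begin{proof}
All expectations are under $\bbQ$. For $L\ge0$ with $L\log L$ integrable, set
\[
\Ent(L)=\E[L\log L]-\E[L]\log\E[L],\qquad L_{st}=\E[L\,|\,\mA_s\otimes\mB_t],
\]
\[
j_L(s,t)=\big(\Ent(L_{ss})-\Ent(L_{st})\big)-\big(\Ent(L_{ts})-\Ent(L_{tt})\big).
\]
Take first $L=d\bbP/d\bbQ$. Conditionally on $\mA_t\otimes\mB_t$, the measure $\bbQ$ is still a product. With respect to it, the conditional law under $\bbP$ has density $L_{ss}/L_{tt}$ on $\mA_s\otimes\mB_s$, with marginal densities $L_{st}/L_{tt}$ and $L_{ts}/L_{tt}$. Hence $j=j_L$.

\emph{Step 1: Reduce to simple densities.}
Consider a finite increasing chain of $\sigma$-fields that runs from the trivial one to the full one. Each step $\mF\subset\mF'$ has an increment $\Ent(\E[L|\mF'])-\Ent(\E[L|\mF])$. This is nonnegative, and it is subadditive in $L$ by the log-sum inequality. Let $\mathcal S(L)$ be the sum of some of these increments. Then $\mathcal S$ and $\Ent-\mathcal S$ are both nonnegative and subadditive. For $D\ge0$ it follows that
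\begin{equation}\label{eq:equi}
|\mathcal S(L+D)-\mathcal S(L)|\le\Ent(D)+|\Ent(L+D)-\Ent(L)| .
\end{equation}
The right side does not depend on the chain or on the selected steps. Any two functions $L,L'$ can be compared by applying \eqref{eq:equi} twice, through $L\vee L'$.

For intervals with disjoint interiors, $\sum_kj_L(s_k,t_k)$ is a difference of two functionals of the form $\mathcal S$, one for each bracket in the definition of $j_L$. First replace $L$ by $(L\wedge n)\vee n^{-1}$ for large $n$. Then replace this function by its conditional expectation on a sufficiently fine product of finite partitions. By dominated convergence, martingale convergence and \eqref{eq:equi}, these replacements change $\sum_kj_L(s_k,t_k)$ by at most $\eps/2$, uniformly over all families of intervals.

We may thus assume that $L(\omega',\omega'')=f(\omega')\cdot g(\omega'')$ for bounded functions $f,g$ with values in a Euclidean space, and that $L$ is bounded away from zero.

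\emph{Step 2: Prove a quadratic bound.}
Let $f_t=\E[f|\mA_t]$ and $g_t=\E[g|\mB_t]$, so that $L_{st}=f_s\cdot g_t$. Put $\tilde L=L_{st}L_{ts}/L_{tt}$. Conditional independence gives $\E\tilde L=\E L$. Using $\log x\le x-1$,
\[
j_L(s,t)=\E\Big[L_{ss}\log\frac{L_{ss}}{\tilde L}\Big]\le\E\frac{(L_{ss}-\tilde L)^2}{\tilde L}\le C\,\E(L_{ss}L_{tt}-L_{st}L_{ts})^2 .
\]
With $\Delta f=f_s-f_t$ and $\Delta g=g_s-g_t$, we have
\[
L_{ss}L_{tt}-L_{st}L_{ts}=L_{tt}\,(\Delta f\cdot\Delta g)-(\Delta f\cdot g_t)(f_t\cdot\Delta g).
\]
The right side is at most $C|\Delta f||\Delta g|$ in absolute value, and $\Delta f$ and $\Delta g$ are independent. Hence
\[
j_L(s,t)\le C\big(V_f(s)-V_f(t)\big)\big(V_g(s)-V_g(t)\big),
\]
where $V_f(t)=\E|f_t|^2$ and $V_g(t)=\E|g_t|^2$ are bounded and nonincreasing.

Fix $\eta>0$, and let $\Theta$ be the finite set of times at which $V_f(t-)-V_f(t+)\ge\eta$, with $V_f$ extended by constants outside $[0,T]$. By compactness, there is $\delta>0$ such that $V_f$ decreases by at most $2\eta$ on every closed interval of length at most $\delta$ that avoids $\Theta$. For the families in the statement, we therefore have
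\[
\sum_kj_L(s_k,t_k)\le2C\eta\,V_g(0),
\]
which is at most $\eps/2$ for small $\eta$. Under the continuity hypothesis $V_f$ is continuous, so $\Theta=\emptyset$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS} \'A. Backhausz, C. Bordenave and B. Szegedy, \emph{Typicality and entropy of processes on infinite trees}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{58} (2022); arXiv:2102.02653.

\bibitem{BC} C. Bordenave and P. Caputo, \emph{Large deviations of empirical neighborhood distribution in sparse random graphs}, Probab. Theory Related Fields \textbf{163} (2015).

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{Bo1} L. Bowen, \emph{A measure-conjugacy invariant for free group actions}, Ann. of Math. \textbf{171} (2010).

\bibitem{Bo2} L. Bowen, \emph{Nonabelian free group actions: Markov processes, the Abramov--Rohlin formula and Yuzvinskii's formula}, Ergodic Theory Dynam. Systems \textbf{30} (2010); arXiv:0806.4420.

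\bibitem{FW} H. F\"ollmer and A. Wakolbinger, \emph{Time reversal of infinite-dimensional diffusions}, Stochastic Process. Appl. \textbf{22} (1986).

\bibitem{HL} R. Herry and T. Lebl\'e, \emph{Gradient flow of the infinite-volume free energy for lattice systems of continuous spins}, arXiv:2502.06500.

\bibitem{Ho} R. Holley, \emph{Free energy in a Markovian model of a lattice spin system}, Comm. Math. Phys. \textbf{23} (1971).

\bibitem{HR1} K. Hu and K. Ramanan, \emph{An H-theorem for a conditional McKean--Vlasov process related to interacting diffusions on regular trees}, arXiv:2412.07710.

\bibitem{HR2} K. Hu and K. Ramanan, \emph{A case study of the long-time behavior of the Gaussian local-field equation}, arXiv:2504.06449.

\bibitem{KS} I. Karatzas and S. Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.

\bibitem{La} D. Lacker, \emph{Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions}, Probab. Math. Phys. \textbf{4} (2023).

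\bibitem{LRW} D. Lacker, K. Ramanan and R. Wu, \emph{Marginal dynamics of interacting diffusions on unimodular Galton--Watson trees}, Probab. Theory Related Fields \textbf{187} (2023); arXiv:2009.11667.

\bibitem{LYZ} D. Lacker, L. C. Yeung and F. Zhou, \emph{Quantitative propagation of chaos for non-exchangeable diffusions via first-passage percolation}, preprint, 2024.

\bibitem{Le} J. Lehec, \emph{Representation formula for the entropy and functional inequalities}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{49} (2013).

\bibitem{MMU} C. M\'easson, A. Montanari and R. Urbanke, \emph{Maxwell construction: the hidden bridge between iterative and maximum a posteriori decoding}, IEEE Trans. Inform. Theory \textbf{54} (2008).

\bibitem{OW} D. Ornstein and B. Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. \textbf{48} (1987).

\bibitem{OV} F. Otto and C. Villani, \emph{Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality}, J. Funct. Anal. \textbf{173} (2000).

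\bibitem{Sh} C. Shriver, \emph{Free energy, Gibbs measures, and Glauber dynamics for nearest-neighbor interactions on trees}, arXiv:2011.00653.

\bibitem{Si} R. Sibson, \emph{Information radius}, Z. Wahrsch. Verw. Gebiete \textbf{14} (1969).

\bibitem{SV} D. Stroock and S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\end{thebibliography}

\end{document}
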